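\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Trapped NLS beyond the normalizability threshold]{Global dynamics of the trapped nonlinear Schr\"odinger equation beyond the normalizability threshold}
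\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation in a trap $|x|^s$, with Gaussian free field data that are radial when $d\ge2$. For $1<s<2$ these data have infinite mass. Dinh, Rougerie, Tolomeo and Wang showed that the focusing Gibbs measure then stops being normalizable at an exponent below the mass-critical one, and suggested that a new kind of blow-up may occur there. We prove that almost surely it does not. For $d\ge2$, solutions are global for powers all the way up to the mass-critical exponent. For $d=1$, they are global up to an exponent strictly above the normalizability threshold. The Gibbs measure is invariant whether it is finite or infinite. We also construct invariant Gibbs dynamics for the defocusing equation up to the energy-critical exponent when $s\le2$, and treat superharmonic traps.
\end{abstract}

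\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu=\L u+F(u),\qquad u(0)=u_0,\qquad \L=-\Delta+|x|^s,\qquad F(u)=-\alpha|u|^{p-2}u
\end{equation}
on $\R^d$, where $s>0$ and $p>2$. All functions are radial when $d\ge2$. The equation is focusing for $\alpha>0$ and defocusing for $\alpha<0$. The data are sampled from the Gaussian measure $\mu$ with formal density $e^{-\frac12\jb{\L u,u}}$. The Gibbs measure and its version with a mass cutoff are
\begin{equation}\label{gibbs}
d\nu=e^{\alpha P(u)}d\mu,\qquad d\rho_K=\mathcal Z_K^{-1}\ind_{\{|M(u)|\le K\}}\,d\nu,\qquad P(u)=\frac1p\int_{\R^d}|u|^p\,dx.
\end{equation}
Here $M(u)=\|u\|_2^2$ if $s>2$. If $s\le2$, the mass is almost surely infinite and $M$ is its Wick renormalization.

Our starting point is the following result of Dinh, Rougerie, Tolomeo and Wang.

\begin{theorem}[\textbf{Normalizability, \cite[Theorems 1.3 and 1.4]{DRTW}}]\label{THM:DRTW}\mbox{}\\
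Let $\alpha,K>0$, $p>\max\{2,\frac4s\}$, and $p<\frac{2d}{d-2}$ if $d\ge3$.
\begin{itemize}
\item[(i)] Let $1<s<2$ and $p_s=2+\frac{4s}{(d-1)s+2}$. Then $\mathcal Z_K$ is finite for $p<p_s$ and infinite for $p>p_s$. For $p=p_s$ it is finite for small $\alpha$ and infinite for large $\alpha$.
\item[(ii)] Let $s>2$. Then $\mathcal Z_K$ is finite for $p<2+\frac4d$ and infinite for $p>2+\frac4d$. For $p=2+\frac4d$ it is finite if $\alpha^{d/2}K$ is below the mass of the ground state, and infinite if it is above.
\end{itemize}
\end{theorem}

The threshold in (ii) is the one at which finite-energy solutions begin to blow up. The threshold $p_s$ in (i) is strictly smaller than $2+\frac4d$, and finite-energy solutions do not see it. The authors of \cite{DRTW} therefore suggested that a new blow-up phenomenon may appear at the regularity of the Gibbs measure. This is plausible: a concentrating core can draw on an infinite reservoir of mass, and for $p>p_s$ the energy it gains outweighs the entropy it loses.

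We show that this does not lead to blow-up in finite time. Solutions are almost surely global on both sides of $p_s$, and for $d\ge2$ this persists for all $p<2+\frac4d$. We also prove that $\nu$ is invariant, including when it cannot be normalized.

\subsection{Known results and motivation}

Lebowitz, Rose and Speer \cite{LRS} introduced focusing Gibbs measures with a mass cutoff on the circle. Bourgain \cite{B94} proved their invariance, and showed how a finite invariant measure can replace a conservation law in proofs of global existence. The normalizability threshold on the circle was settled by Oh, Sosoe and Tolomeo \cite{OST}. For radial dynamics on the disc and on the three-dimensional ball, see \cite{BB} and the recent works \cite{FW,BCST}.

For the harmonic trap $s=2$, invariant Gibbs dynamics were constructed by Burq, Thomann and Tzvetkov \cite{BTT} when $d=1$. Deng \cite{Deng} treated $d=2$, for focusing powers $p<4$ and for defocusing powers $p\in2\mathbb N$. Latocca \cite{La} used related measures in higher dimensions to prove almost sure scattering. The focusing measures for $s=2$ are studied in \cite{RSTW,GW}.

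For $s\ne2$, Dinh and Rougerie \cite{DR} proved invariance for the one-dimensional cubic equation, with smooth potentials growing like $|x|^s$. They note that their method extends to $p<6$ if $s\le2$ and to $p<4+s$ if $s>2$, provided the measure is normalizable, and they leave larger powers open. We know of no invariance result for $s\neq2$ and $d\ge2$.

The Gibbs dynamics in these works preserve a finite measure. For $p>p_s$ the Gibbs measure is infinite, and so are the mass and the energy. Some global results for data of infinite mass are available through the high-low method \cite{B98}; see for instance \cite{VV,BDSW}. The proofs below use instead the local structure of the Gaussian field.

\subsection{Flow construction and main results}

Let $(e_n)$ be a real orthonormal eigenbasis of $\L$, with $\L e_n=\ld_n^2e_n$. Put $\|u\|_{\H^\sigma}=\|\L^{\sigma/2}u\|_2$ and $U(t)=e^{-it\L}$, and let $\Pi_N$ be the projection onto the modes $\ld_n\le N$. The measure $\mu$ is the law of $\sum_ng_ne_n/\ld_n$, where the real and imaginary parts of the $g_n$ are independent standard Gaussians. For $\frac23<s\le2$, the Wick-ordered mass $M$ is the limit in $L^2(\mu)$ of $\|\Pi_Nu\|_2^2-\E\|\Pi_Nu\|_2^2$; see \cite[Corollary 3.5]{DRTW}.

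Throughout the paper we assume
\begin{equation}\label{range}
\max\Big\{2,\frac{4d}{2d-2+s}\Big\}<p,\qquad\text{and}\qquad p<\frac{2d}{d-2}\ \text{ if }d\ge3.
\end{equation}
This ensures that $\mu(L^p)=1$ (Corollary \ref{COR:gauss}), so $\nu$ is a $\sigma$-finite measure equivalent to $\mu$. The range \eqref{range} contains that of Theorem \ref{THM:DRTW}.

A solution of \eqref{NLS} means a solution of the Duhamel equation
\begin{equation}\label{duh}
u=z+v,\qquad z(t)=U(t)u_0,\qquad v(t)=-i\int_0^tU(t-t')F(u(t'))\,dt'.
\end{equation}
For $u\in C_tL^p$ this makes sense in $\H^{-\sigma}$ with $\sigma$ large. Indeed $L^{p'}\subset\H^{-1}$ by Sobolev embedding, and $L^p\subset\H^{-\sigma}$ because $\|f\|_{p'}\les\|\jb xf\|_2\les\|f\|_{\H^\sigma}$. Applying $e^{-\eps\L}$ and letting $\eps\to0$ shows that such a solution also solves \eqref{NLS} in the sense of distributions.

\begin{theorem}[\textbf{Global dynamics, subharmonic and harmonic case}]\label{THM:main}\mbox{}\\
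Let $0<s\le2$. Assume \eqref{range} and one of the following:
\begin{itemize}
\item[(i)] \textup{(focusing, radial)} $\alpha>0$, $d\ge2$ and $p<2+\frac4d$;
\item[(ii)] \textup{(focusing, on the line)} $\alpha>0$, $d=1$ and $p<2+\frac8{4-s}$;
\item[(iii)] \textup{(defocusing)} $\alpha<0$ and $d\ge1$.
\end{itemize}
Then there is a Borel set $\Sigma\subset L^p$ with $\mu(\Sigma)=1$ such that, for every $u_0\in\Sigma$, \eqref{NLS} has a unique solution $u\in C(\R;L^p)$. The maps $\Phi_t:u_0\mapsto u(t)$ form a group of bijections of $\Sigma$ and preserve $\nu$.

If $s>\frac23$, then $M\circ\Phi_t=M$ almost surely for each $t$. Hence $\ind_{\{|M|\le K\}}\nu$ is invariant, whether or not it is finite.

In case \textup{(i)} we have moreover, almost surely,
\begin{equation}\label{growth}
\|u(t)-U(t)u_0\|_2\le C(u_0)\jb t^{4/s},\qquad t\in\R.
\end{equation}
\end{theorem}

When $d=1$ and $s<2$, we have $p_s=2+2s<2+\frac8{4-s}$. Thus in every dimension the theorem covers all the normalizable measures of Theorem \ref{THM:DRTW}\,(i), the critical power at every coupling, and an interval of supercritical powers.

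For $s>2$ the mass is finite, but $U(t)$ is no longer dispersive. We obtain the following.

\begin{theorem}[\textbf{Global dynamics, superharmonic case}]\label{THM:super}\mbox{}\\
Let $s>2$, $p>2$, $(d-2)(p-2)<2+\frac4s$ and $K>0$. Assume either that $\alpha<0$, or that $\alpha>0$ and $\mathcal Z_K$ is finite for some larger value of $\alpha$. Let $\kappa=0$ if $d=1$, and let $\kappa>\frac{d-2}2$ be sufficiently close to $\frac{d-2}2$ if $d\ge2$.

Then for $\rho_K$-almost every $u_0$, \eqref{NLS} has a unique solution with
\begin{equation}\label{class}
u\in C(\R;L^2),\qquad \min(|x|,1)^\kappa u\in L^\ell_{\rm loc}(\R;L^\infty)\quad\text{for all }\ell<\infty.
\end{equation}
The resulting flow preserves $\rho_K$.
\end{theorem}

For $d\le4$ this covers every measure that is normalizable by Theorem \ref{THM:DRTW}\,(ii). In the defocusing case with $d\le2$, neither theorem has an upper bound on $p$. For the potentials $|x|^s$ this answers the question left open in \cite{DR}, and it removes the restriction $p\in2\mathbb N$ from the invariance result of \cite{Deng}.

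We now describe the proofs of the focusing cases of Theorem \ref{THM:main}.

For $d\ge2$ we bound $\|v(t)\|_2$ directly. The first ingredient is that little of the infinite mass can reach a given ball. On $\{|x|\le R\}$, and for times up to a small power of $R$, the wave $z$ agrees up to $O(R^{-A})$ with a wave of mass $R^{1-s/3}$, for any $A$ (Proposition \ref{PROP:approx}). The proof counts degrees of freedom in time, in the spirit of Landau and Pollak \cite{LP}. Since $A$ is arbitrary, this absorbs every polynomial loss in the local theory, however close $p$ is to $2+\frac4d$.

The second ingredient is a Strichartz estimate outside a ball that uses no information about the interior (Proposition \ref{PROP:ext}). It shows that a remainder $v$ of mass $R$ is almost bounded on $\{|x|>R\}$, whatever it does near the origin. We prove it with a positive commutator that selects outgoing waves. Related ideas appear in the smoothing estimates of Doi \cite{Doi} and the in/out decomposition of Killip, Tao and Visan \cite{KTV}. Together, the two ingredients show that if the mass of $v$ is at most $R$, then it is $o(R)$.

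On the line, a concentrated core can travel, and we argue differently. The local flow does not increase the infinite measure $\nu$. By Gaussian isoperimetry, as long as $\|u\|_p^p\le B$, the solution is then a typical Gaussian sample plus a function of energy $O(B)$. This bounds the flux of mass, and the resulting bound on local masses prevents $\|u\|_p^p$ from reaching $B$.

The local theory for $s\le2$ is the classical contraction argument based on the dispersive estimate \cite{CW}, used in a stochastic setting in \cite{OPW}. Case (iii) then follows from Bourgain's argument \cite{B94}. Theorem \ref{THM:super} compares approximate flows, as in \cite{BB}, using a Kato smoothing estimate.

\begin{remark}
Case (i) follows from a deterministic result, Proposition \ref{PROP:det}, for a class of data that has full $\mu$-measure and contains all radial $\H^1$ functions. For this class the exponent $2+\frac4d$ is sharp. Indeed $x\cdot\nabla|x|^s\ge0$, so Glassey's argument \cite{Gl} gives blow-up for $C_c^\infty$ data of negative energy when $p\ge2+\frac4d$. We do not prove that blow-up then has positive $\mu$-probability.
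\end{remark}

\begin{remark}
The range $d=1$, $2+\frac8{4-s}\le p<6$ remains open. Our results also do not exclude concentration as $t\to\infty$ when $p>p_s$.
\end{remark}

\textbf{Notation.} We write $\|\cdot\|_p$ for the $L^p$ norm, $\jb{f,g}=\int f\bar g$, $\jb x=(1+|x|^2)^{1/2}$ and $r=|x|$. The symbol $\E$ denotes expectation under $\mu$. Implicit constants may depend on $d,s,p,\alpha$ and on other fixed parameters. We set
\[
\theta=d\Big(\frac12-\frac1p\Big)\in(0,1),\qquad q=\frac2\theta .
\]

Section \ref{SEC:lin} contains the linear estimates. Section \ref{SEC:loc} constructs the local flow and reduces Theorem \ref{THM:main} to global existence, which is proved in Section \ref{SEC:sub}. Theorem \ref{THM:super} is proved in Section \ref{SEC:super}.

\section{Linear Schr\"odinger flow with anharmonic potential}\label{SEC:lin}

\subsection{Properties of the Gaussian field}

\begin{lemma}[\textbf{Pointwise bounds for the Green function}]\label{LEM:green}\mbox{}\\
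Let $s>0$ and $0<\delta<\frac14$. Then
\[
G_\delta(x):=\sum_n\ld_n^{-2+2\delta}e_n(x)^2\les
\begin{cases} r^{-\max(d-2+2\delta,\,0)},& r\le1,\\ r^{1-d-s/2+s\delta},& r\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
The sum $\sum_{\ld_n\le N}e_n(x)^2$ is the supremum of $|f(x)|^2$ over $f=\Pi_Nf$ with $\|f\|_2=1$. For such $f$,
\[
|f(x)|^2\les r^{1-d}\|\nabla f\|_2\|f\|_{L^2(|y|>r)}\le r^{1-d}N\min(1,Nr^{-s/2}).
\]
The same sum is $O(N^d)$, because the heat kernel of $\L$ is dominated by the free one. Multiply the smaller of the two bounds by $N^{-2+2\delta}$ and sum over dyadic $N\ge1$.
\end{proof}

Let $\|f\|_\B=\|f\|_p+\|f\|_{L^{2p-2}(|x|>1)}$. By \eqref{range}, we can fix $\delta>0$ so small that $G_\delta^{1/2}\in\B$.

\begin{corollary}[\textbf{Bounds for the linear wave}]\label{COR:gauss}\mbox{}\\
For every $\ell<\infty$ and every bounded function $m$,
\begin{equation}\label{mult}
\big(\E\|m(\L)u_0\|_\B^\ell\big)^{1/\ell}\les_\ell\sup_n\ld_n^{-\delta}|m(\ld_n^2)|.
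\end{equation}
Almost surely $z\in C(\R;\B)$ and
\begin{equation}\label{adm1}
\sup_{t\in\R}\,\jb t^{-\eps}\|z(t)\|_\B<\infty\qquad\text{for all }\eps>0.
\end{equation}
Moreover, $\sup_{|t|\le1}\|z(t)\|_\B$ has finite moments of all orders.
\end{corollary}

\begin{proof}
The variable $m(\L)u_0(x)$ is Gaussian with variance at most $2G_\delta(x)\sup_n\ld_n^{-2\delta}|m(\ld_n^2)|^2$. So \eqref{mult} follows from Minkowski's inequality. In particular $\E\|z(t)-z(t')\|_\B^\ell\les|t-t'|^{\ell\delta/2}$, and Kolmogorov's criterion gives the continuity and the moment bounds. Since $z$ is stationary in time, the Borel--Cantelli lemma gives \eqref{adm1}.
\end{proof}

\subsection{Approximation by waves of small mass}

Let $d\ge2$. For $E\in\mathbb C$, let $\varphi(r,E)$ be the solution of
\[
\varphi''+\frac{d-1}r\varphi'+(E-r^s)\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0.
\]
It is entire in $E$, and $e_n(x)=e_n(0)\varphi(r,\ld_n^2)$. If $E=a+ib$, a direct computation gives
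\begin{equation}\label{ode}
\frac d{dr}\Big(|\varphi'|^2+(a-r^s)|\varphi|^2\Big)\le2|b||\varphi||\varphi'|.
\end{equation}
By Gronwall's inequality,
\begin{equation}\label{phi}
|\varphi(r,E)|^2\le2\exp\big(|b|R\sqrt{2/a}\,\big)\qquad\text{if }r\le R\text{ and }a\ge2R^s.
\end{equation}

\begin{proposition}[\textbf{Mass seen by a ball}]\label{PROP:approx}\mbox{}\\
Let $d\ge2$ and $s\le2$. Almost every $u_0$ has the following property. For every $A\in\mathbb N$ and every sufficiently large dyadic $R$, there is a radial $\phi\in L^2$ such that, with $T=R^{s/8}$,
\begin{equation}\label{adm2}
\|\phi\|_2^2\le R^{1-s/3},\qquad \|U(t)(u_0-\phi)\|_{L^p(|t|\le T,\ |x|\le R)}\le R^{-A}.
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Lemma 2.2]{DRTW}, $\sum_n\ld_n^{-2\sigma}<\infty$ for $\sigma>\frac12+\frac1s$. Hence, for every $\eps>0$,
\begin{equation}\label{low}
\E\|\Pi_Nu_0\|_2^2\les_\eps N^{2/s-1+\eps}.
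\end{equation}

\textbf{Step 1. Construction of $\phi$.} Put $N=R^{(A+2)/\delta}$ and $k_0=\lceil C_1\log R\rceil$, with $C_1$ to be chosen. Starting from $4R^s$, cover $[4R^s,N^2]$ by consecutive intervals
\[
I=[E_I,E_I+\ell(E_I)),\qquad \ell(E)=\min\big(T^{-1},\sqrt E/R\big)\le1.
\]
Let $Q_I$ be the orthogonal projection in $L^2$ onto the span of the functions
\begin{equation}\label{moments}
\sum_{\ld_n^2\in I}(\ld_n^2-E_I)^j\,e_n(0)\,e_n,\qquad0\le j<k_0.
\end{equation}
We set $\phi=\ind_{\{\L<4R^s\}}u_0+\sum_IQ_Iu_0$.

\textbf{Step 2. The mass of $\phi$.} Since $Q_I$ has rank at most $k_0$, we have $\E\|Q_Iu_0\|_2^2\le2k_0/E_I$. Also
\[
\sum_I\frac1{E_I}\les\int_{4R^s}^{N^2+1}\frac{dE}{E\,\ell(E)}\les T\log N+R^{1-s/2}.
\]
As $s\le2$, both $T$ and $R^{1-s/2}$ are at most $R^{1-3s/8}$. Together with \eqref{low}, this gives
\begin{equation}\label{Ephi}
\E\|\phi\|_2^2\les_{\eps,A,C_1}R^{1-3s/8+\eps}.
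\end{equation}

\textbf{Step 3. The error.} Let $|t|\le T$ and $r\le R$. By \eqref{phi}, the entire function $\Psi(E)=e^{-itE}\varphi(r,E)$ is bounded by an absolute constant on the disc $|E-E_I|\le2\ell(E_I)$. On $I$ it therefore differs by $O(2^{-k_0})$ from its Taylor polynomial of degree $k_0-1$ at $E_I$.

Let $\sum_{\ld_n^2\in I}c_ne_n$ be the part of $u_0-\phi$ with spectrum in $I$. It is orthogonal to the functions \eqref{moments}. So the Taylor polynomial does not contribute to its linear evolution, and
\[
\Big|\sum_{\ld_n^2\in I}c_ne_n(0)\Psi(\ld_n^2)\Big|\les2^{-k_0}\sum_{\ld_n^2\in I}|c_n||e_n(0)|.
\]
The sum over $I$ is $O(2^{-k_0}N^{d/2}\|\Pi_{2N}u_0\|_2)$. By \eqref{low}, for large $C_1$ this contributes $O(R^{-A-1})$ to the expectation of the second norm in \eqref{adm2}. The remaining modes of $u_0-\phi$ have $\ld_n>N$. By \eqref{mult} they contribute $O(T^{1/p}N^{-\delta})=O(R^{-A-1})$.

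By these bounds, \eqref{Ephi} and Markov's inequality, \eqref{adm2} fails with probability $O(R^{-c})$ for some $c>0$. We conclude by the Borel--Cantelli lemma.
\end{proof}

\subsection{Dispersive and exterior estimates}

In this subsection $s\le2$. We use Fujiwara's theorem \cite{Fu} in the following form. If $V$ is real and smooth, with bounded derivatives of all orders $\ge2$, then there are $C,\tau_0>0$ such that
\begin{equation}\label{fuji}
\big\|e^{-i\tau(-h^2\Delta+V)/h}\big\|_{L^1\to L^\infty}\le C(h|\tau|)^{-d/2},\qquad0<|\tau|\le\tau_0,\quad0<h\le1.
\end{equation}

\begin{lemma}[\textbf{Dispersive estimate}]\label{LEM:disp}\mbox{}\\
We have $\|U(t)\|_{L^{p'}\to L^p}\le k(t)$, where $k\in L^1_{\rm loc}(\R)$ and $k(t)\les|t|^{-\theta}$ for $|t|\le1$.
\end{lemma}

\begin{proof}
For $s=2$, Mehler's formula gives $k(t)=C|\sin2t|^{-\theta}$. Let $s<2$. Take a smooth real $V$ equal to $|x|^s$ for $|x|\ge1$, and put $V_\Lambda(x)=\Lambda^sV(x/\Lambda)$ for $\Lambda\ge1$. Rescale \eqref{fuji} with $h=\Lambda^{-1-s/2}$ and interpolate with unitarity. This gives
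\[
\|e^{-it(-\Delta+V_\Lambda)}\|_{L^{p'}\to L^p}\les|t|^{-\theta}\qquad\text{for }|t|\le\tau_0\Lambda^{1-s/2}.
\]
The difference $|x|^s-V_\Lambda$ is bounded and compactly supported, so it maps $L^p$ to $L^{p'}$. The $j$-th term ($j\ge1$) of the Dyson series for $U(t)$ thus has norm at most $C_\Lambda^j|t|^{j(1-\theta)-1}/\Gamma(j(1-\theta))$ from $L^{p'}$ to $L^p$. The sum is $O_\Lambda(|t|^{-\theta})$ on the above time interval, and $\Lambda$ is arbitrary.
\end{proof}

By the $TT^*$ argument, on time intervals of length at most $1$ we obtain
\begin{equation}\label{stri}
\Big\|U(t-t_0)f+\int_{t_0}^tU(t-t')G(t')\,dt'\Big\|_{C_tL^2\cap L^q_tL^p}\les\|f\|_2+\|G\|_{L_t^{q'}L^{p'}}.
\end{equation}

Now let $d\ge2$. Fix a real smooth function $W$ on $\R$ that vanishes for $r\le0$ and equals $r^s+\frac{(d-1)(d-3)}{4r^2}$ for $r\ge1$. Let $H=-\partial_r^2+W$ on $L^2(\R)$. Multiplication by $r^{(d-1)/2}$ transforms $\L$ into $H$ on $\{r>1\}$. By \eqref{fuji}, $e^{-itH}$ satisfies the one-dimensional Strichartz estimates on bounded time intervals.

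In the next statement, no boundary condition is imposed at $r=R$.

\begin{proposition}[\textbf{Exterior Strichartz estimate}]\label{PROP:ext}\mbox{}\\
Let $R\ge1$, let $I$ be a compact interval with $|I|\le1$, and let $1\le b\le2$. Suppose that $f\in C(I;L^2(R,\infty))$ solves
\[
i\partial_tf=Hf+G,\qquad G=G_1+G_2,
\]
in the sense of distributions on $I\times(R,\infty)$. Then, with $A=\|f\|_{L^\infty L^2}$,
\[
\|f\|_{L^4(I;L^\infty(4R,\infty))}\les A+A^{1/2}\|G\|_{L^1L^2}^{1/2}+\|G_1\|_{L^{4/3}L^b}+\|G_2\|_{L^1L^2}.
\]
The norms on the right are taken on $I\times(R,\infty)$, and the constant does not depend on $R$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Local smoothing.} Let $\eta\in C_c^\infty(2,4)$ be real, $\eta_R=\eta(\cdot/R)$ and $D=-i\partial_r$. We claim that
\begin{equation}\label{smooth}
R^{-1}\int_I\big\||D|^{1/2}(\eta_Rf)\big\|_2^2\,dt\les_\eta A^2+A\|G\|_{L^1L^2}.
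\end{equation}
Let $\zeta\in C_c^\infty(-1,1)$ be real, even and equal to $1$ near $0$. Put $a(X)=R^{-1}\int_{-\infty}^X\eta_R^2$. Let $\mathcal A$ be the symmetric operator with kernel
\[
\frac i\pi\,a(X)\;{\rm p.v.}\frac{\zeta(Xh)}h,\qquad X=\frac{x+y}2,\quad h=x-y.
\]
This kernel is supported in $\{x,y\ge\frac74R\}$. The Weyl symbol of $\mathcal A$ is $a(X)\psi(\xi/X)$, where $\psi$ is bounded and $\psi'$ is a Schwartz function. Since $X\ge2$ on its support, the symbol and all its derivatives are bounded uniformly in $R$. By the Calder\'on--Vaillancourt theorem, $\|\mathcal A\|_{L^2\to L^2}\les1$.

As $\partial_x^2-\partial_y^2=2\partial_X\partial_h$, the kernel of $i[D^2,\mathcal A]$ is
\[
\frac2{\pi R}\,\eta_R(X)^2\,\partial_h\Big({\rm p.v.}\frac{\zeta(Xh)}h\Big)+\frac2\pi\,a(X)X\zeta''(Xh).
\]
The kernel of $2R^{-1}\eta_R|D|\eta_R$ is $\frac2{\pi R}\eta_R(x)\eta_R(y)\,\partial_h({\rm p.v.}\frac1h)$. Note that
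\[
|\eta_R(X)^2-\eta_R(x)\eta_R(y)|\les\min(1,h^2/R^2),
\]
and that $X\sim R$ on the support of $\eta_R(X)$. So the latter kernel differs from the first term above by $O(R^{-1}\min(R^2,h^{-2}))$. The second term is $O(X\ind_{\{X\ge2,\ |h|\le1/X\}})$. The same bound holds for the kernel of $[W,\mathcal A]$, because $|W'(r)|\les r$ for $r\ge1$. By Schur's test,
\begin{equation}\label{comm}
i[H,\mathcal A]=2R^{-1}\eta_R|D|\eta_R+O_{L^2\to L^2}(1)
\end{equation}
as quadratic forms on $C_c^\infty(\R)$. This space is a core for $H$, so \eqref{comm} holds on the domain of $H$.

Mollify $f$ in time and multiply it by a smooth cutoff that vanishes near $R$ and equals $1$ on $[\frac32R,\infty)$. By the equation, the result takes values in the domain of $H$. Differentiating the expectation of $\mathcal A$ in this function and using \eqref{comm} gives \eqref{smooth} for the mollified function, on compact subintervals of the interior of $I$. The claim follows by lower semicontinuity.

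\textbf{Step 2. The Strichartz estimate.} Let $\chi$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[4,\infty)$, with $\chi'\in C_c^\infty(2,4)$. Put $\chi_R=\chi(\cdot/R)$. On the whole line,
\[
(i\partial_t-H)(\chi_Rf)=\chi_RG-\chi_R''f+2\partial_r(\chi_R'f).
\]
The initial datum and the first two terms on the right are handled by the Strichartz estimates for $H$.

For the last term, apply \eqref{smooth} to free solutions $e^{-itH}g$, with $\eta=1$ near the support of $\chi'$. By duality, for $w$ supported in the support of $\chi_R'$,
\[
\Big\|\int_Ie^{itH}\partial_rw\,dt\Big\|_2\les R^{1/2}\big\||D|^{1/2}w\big\|_{L^2L^2}.
\]
By the homogeneous Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, the same quantity bounds the Duhamel integral of $\partial_rw$ in $L^4L^\infty$. Take $w=\chi_R'f=R^{-1}\chi'(\cdot/R)f$ and use \eqref{smooth} with $\eta=\chi'$. The powers of $R$ cancel, which proves the proposition.
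\end{proof}

\section{Local flow and transport of the Gibbs measure}\label{SEC:loc}

\subsection{Regularized equations}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$. Define
\[
F_n(u)=\ind_{\{|x|\le n\}}\chi(|u|/n)F(u),\qquad P_n(u)=\int_{|x|\le n}\int_0^{|u(x)|}\chi(a/n)a^{p-1}\,da\,dx.
\]
Then $P_n$ is bounded, $0\le P_n\le P$, and $P_n\to P$ pointwise on $L^p$. The map $F_n$ is globally Lipschitz from $L^2(|x|\le n)$ to $L^2$. Uniformly in $n$, and also for $F$,
\begin{equation}\label{lip}
|F_n(u)-F_n(\tilde u)|\les(|u|+|\tilde u|)^{p-2}|u-\tilde u|.
\end{equation}

Let $\X$ be the space of $u_0\in L^p$ with $U(\cdot)u_0\in C(\R;L^p)$. It is a separable Fr\'echet space continuously embedded in $L^p$, hence a Borel subset of $L^p$. By Corollary \ref{COR:gauss}, $\mu(\X)=1$. For $u_0\in\X$, equation \eqref{duh} with $F_n$ in place of $F$ has a unique global solution $u^n\in z+C(\R;L^2)$.

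\begin{lemma}[\textbf{Invariance for the regularized flow}]\label{LEM:reg}\mbox{}\\
Let $s>0$. For each $t$, the map $u_0\mapsto u^n(t)$ preserves the finite measure $\nu_n=e^{\alpha P_n}\mu$.
\end{lemma}

\begin{proof}
The equation $i\partial_tu=\L u+\Pi_NF_n(\Pi_Nu)$ is a Hamiltonian ODE on the range of $\Pi_N$ and is linear on its complement. By Liouville's theorem, its flow preserves $e^{\alpha P_n(\Pi_Nu)}\mu$. By \eqref{mult}, $\Pi_Nz\to z$ in $L^1_{\rm loc}(\R;L^p)$ in probability. Gronwall's inequality then shows that the difference between this flow and $u^n(t)$ tends to $0$ in $L^2$, in probability. The densities are uniformly bounded and converge in probability. We can therefore pass to the limit against bounded continuous functions on $\H^{-\sigma}$, with $\sigma$ large.
\end{proof}

\subsection{The local flow}

In this subsection $s\le2$.

\begin{lemma}[\textbf{Local well-posedness}]\label{LEM:lwp}\mbox{}\\
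Every $u_0\in\X$ has a unique maximal solution $u\in C((-T_-,T_+);L^p)$. It depends continuously on $u_0$ and satisfies:
\begin{itemize}
\item[(i)] if $\sup_{|t|\le1}\|z(t)\|_p\le B$ with $B\ge1$, then $T_\pm>cB^{-(p-2)/(1-\theta)}$;
\item[(ii)] $u(t)\in\X$ for all $t$, and if $T_+<\infty$ then $\sup_{0\le t<T_+}\|u(t)\|_p=\infty$;
\item[(iii)] $u^n\to u$ in $L^p$, locally uniformly on $(-T_-,T_+)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{lip}, $F$ and $F_n$ are Lipschitz from the ball of radius $B$ in $L^p$ to $L^{p'}$, with constant $O(B^{p-2})$. Lemma \ref{LEM:disp} and a contraction in $C_tL^p$ give existence, uniqueness, continuous dependence and (i).

For (ii), write
\[
U(\tau)u(t)=z(t+\tau)-i\int_0^tU(t+\tau-t')F(u(t'))\,dt'.
\]
As $k\in L^1_{\rm loc}$, this is continuous in $\tau$ with values in $L^p$. If $T_+<\infty$ and $u$ is bounded in $L^p$, it is bounded uniformly for $0\le t<T_+$ and $|\tau|\le1$. Then (i) extends $u$ beyond $T_+$, a contradiction.

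For (iii), note that $u^n\in C_tL^p$ by Lemma \ref{LEM:disp}, and that $F_n\to F$ in $L^{p'}$ uniformly on compact subsets of $L^p$. A bootstrap and Gronwall's inequality with the kernel $k$ conclude the proof.
\end{proof}

\begin{proposition}[\textbf{The local flow does not increase $\nu$}]\label{PROP:sub}\mbox{}\\
For every $t\in\R$ and every Borel function $f\ge0$ on $L^p$,
\begin{equation}\label{subinv}
\int_{\{-T_-<t<T_+\}}f(u(t))\,d\nu(u_0)\le\int f\,d\nu.
\end{equation}
If $T_+=\infty$ almost surely, then all the conclusions of Theorem \ref{THM:main} other than \eqref{growth} hold.
\end{proposition}

\begin{proof}
First let $f$ be bounded and continuous with bounded support. By Lemma \ref{LEM:lwp}\,(iii), Fatou's lemma and Lemma \ref{LEM:reg}, the left side of \eqref{subinv} is at most
\[
\liminf_n\int f(u^n(t))\,d\nu_n=\liminf_n\int f\,d\nu_n=\int f\,d\nu.
\]
The measure $\nu$ is finite on bounded sets. So \eqref{subinv} extends to indicators of bounded open sets by monotone convergence, and then to all Borel $f\ge0$ by outer regularity.

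Suppose that $T_+=\infty$ almost surely. Complex conjugation preserves $\mu$ and reverses time, so $T_-=\infty$ almost surely. Let $\Sigma=\{u_0\in\X:T_\pm=\infty\}$, which is Borel since $T_\pm$ are lower semicontinuous. By Lemma \ref{LEM:lwp}, the $\Phi_t$ form a group of bijections of $\Sigma$. Applying \eqref{subinv} at times $t$ and $-t$ shows that they preserve $\nu$.

Finally, since $\Im\jb{F(u),u}=0$,
\[
\|\Pi_Nu(t)\|_2^2-\|\Pi_Nu_0\|_2^2=2\int_0^t\Im\jb{F(u),\Pi_Nu-u}\,dt'.
\]
Integrate the modulus of the right side against $\nu$, over the set where $\|u\|_p\le B$ between times $0$ and $t$. By \eqref{subinv} and \eqref{mult}, the result is $O_{B,t}(N^{-\delta})$. If $s>\frac23$, the left side converges almost surely along a subsequence to $M(u(t))-M(u_0)$, because $\Phi_t$ preserves null sets. Since $B$ is arbitrary, $M$ is conserved.
\end{proof}

\section{Subharmonic and harmonic potentials}\label{SEC:sub}

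In this section $s\le2$. By Proposition \ref{PROP:sub}, it remains to prove that $T_+=\infty$ almost surely in each case of Theorem \ref{THM:main}, and to prove \eqref{growth}.

\subsection{The defocusing case}

Here $\nu\le\mu$. Let $\mathcal G_B=\{u_0\in\X:\sup_{|t|\le1}\|z(t)\|_p\le B\}$, and let $\tau=cB^{-(p-2)/(1-\theta)}$ be the time in Lemma \ref{LEM:lwp}\,(i). If $T_+\le T$, then $u(j\tau)\notin\mathcal G_B$ for the largest integer $j$ with $j\tau<T_+$. By \eqref{subinv},
\[
\nu(T_+\le T)\le(1+T/\tau)\,\mu(\mathcal G_B^c).
\]
This tends to $0$ as $B\to\infty$ by Corollary \ref{COR:gauss}. Case (iii) follows.

\subsection{The focusing case in dimensions $d\ge2$}

\begin{definition}[\textbf{Admissible data}]\mbox{}\\
A radial function $u_0\in\X$ is admissible if it satisfies \eqref{adm1} and has the property stated in Proposition \ref{PROP:approx}.
\end{definition}

Almost every $u_0$ is admissible. So is every radial $u_0\in\H^1$, with $\phi=u_0$. Case (i) of Theorem \ref{THM:main} is therefore a consequence of the following.

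\begin{proposition}[\textbf{Global existence for admissible data}]\label{PROP:det}\mbox{}\\
Let $d\ge2$ and $p<2+\frac4d$. If $u_0$ is admissible, then its solution is global and satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
By symmetry we consider positive times. By \eqref{stri}, $v$ is continuous in $L^2$, and $v(0)=0$. Let $R$ be a large dyadic number and $T=R^{s/8}$. Assume that
\begin{equation}\label{boot}
\|v(t)\|_2^2\le R\quad\text{on }[0,T'],\qquad\text{where }T'\le T\text{ and }T'<T_+.
\end{equation}
We will show that $\|v(T')\|_2^2\le R/2$, provided $R$ exceeds a constant that depends on $u_0$ but not on $T'$. Fix a small $\eps>0$.

\textbf{Step 1. Polynomial bounds.} Since $p<2+\frac4d$, we have $\gamma:=1-\frac pq=1-\frac{d(p-2)}4>0$. On an interval $I\subset[0,T']$ with $|I|\le1$, \eqref{stri}, \eqref{adm1} and H\"older's inequality give
\[
\|u\|_{L^q(I;L^p)}\les R^{1/2}+|I|^\gamma\|u\|_{L^q(I;L^p)}^{p-1}.
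\]
By continuity, $\|u\|_{L^q(I;L^p)}\les R^{1/2}$ whenever $|I|^\gamma\le cR^{-(p-2)/2}$. Summing over such intervals, we find an integer $C_0=C_0(d,p)\ge1$ such that, on $[0,T']$,
\begin{equation}\label{poly}
\|u\|_{L^qL^p}+\|F(u)\|_{L^{q'}L^{p'}}+\|F(u)\|_{L^{p'}L^{p'}}\le R^{C_0}.
\end{equation}

\textbf{Step 2. The exterior region.} We claim that, for every interval $I\subset[0,T']$ with $|I|\le1$,
\begin{equation}\label{extb}
\|v\|_{L^4(I;L^\infty(|x|>R))}\les R^\eps.
\end{equation}
Put $\kappa=\frac{p-2}2$, which is less than $1$ because $p<4$. Fix $j_0$ with $C_0\kappa^{j_0}<\eps$. For $0\le j\le j_0$, set
\[
R_j=4^{j-j_0}R,\qquad y_j(t)=\|v(t)\|_{L^\infty(|x|>R_j)},\qquad Y_j=\|y_j\|_{L^4(I)}.
\]
Proposition \ref{PROP:ext} with $G=0$ gives $\|U(t)g\|_{L^4(I;L^\infty(|x|>4))}\les\|g\|_2$ for radial $g$. By \eqref{stri}, the Christ--Kiselev lemma and \eqref{poly}, it follows that $Y_0\les R^{C_0}$.

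We next apply Proposition \ref{PROP:ext} on $(R_j,\infty)$ with $b=4/p$ and
\[
f=r^{\frac{d-1}2}v,\qquad G=r^{\frac{d-1}2}F(u),\qquad G_1=\ind_{\{|v|\ge|z|\}}G.
\]
We have $A\les R^{1/2}$ by \eqref{boot}, and $\|G_2\|_2\les\|z\|_\B^{p-1}\les R^{1/2}$ by \eqref{adm1}. Moreover,
\[
|G_1|\les|f||v|^{2\kappa}=r^{-(d-1)\kappa/2}|f|^{p/2}|v|^{\kappa}.
\]
Since $d\ge2$ and $R_j\sim R$, this gives, on $(R_j,\infty)$,
\[
\|G_1\|_2\les R^{1/2}y_j^{2\kappa},\qquad\|G_1\|_{4/p}\les R^{-\kappa/2}R^{p/4}y_j^\kappa=R^{1/2}y_j^\kappa.
\]
The proposition yields $\|f\|_{L^4(I;L^\infty(R_{j+1},\infty))}\les R^{1/2}(1+Y_j^\kappa)$. In this region $|v|\les R^{-1/2}|f|$, so
\[
Y_{j+1}\les1+Y_j^\kappa.
\]
After $j_0$ iterations we obtain \eqref{extb}.

Combining \eqref{extb} with \eqref{boot} and \eqref{adm1}, we get
\begin{equation}\label{extF}
\|F(u)\|_{L^1(I;L^2(|x|>R))}\les R^{1/2+2\eps},\qquad\int_I\int_{|x|>R}|u|^p\les R^{1+2\eps}.
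\end{equation}

\textbf{Step 3. The mass of $v$.} We have $\|v(T')\|_2^2=2\Im\int_0^{T'}\jb{F(u),v}\,dt$. This identity is clear for a forcing term in $L^1L^2$, and extends to $L^{q'}L^{p'}$ by \eqref{stri}. Since $\Im\jb{F(u),u}=0$, it becomes
\[
\|v(T')\|_2^2=-2\Im\int_0^{T'}\jb{F(u),z}\,dt.
\]
Let $\phi$ satisfy \eqref{adm2} with $A=C_0$. By Duhamel's formula,
\[
\Big|\int_0^{T'}\jb{F(u),U(t)\phi}\,dt\Big|=|\jb{v(T'),U(T')\phi}|\le R^{1/2}\|\phi\|_2.
\]
We split the contribution of $z-U(t)\phi$ into the regions $|x|\le R$ and $|x|>R$:
\begin{align*}
\tfrac12\|v(T')\|_2^2&\le R^{1/2}\|\phi\|_2+\int_0^{T'}\!\!\int_{|x|\le R}|F(u)||z-U(t)\phi|+\int_0^{T'}\!\!\int_{|x|>R}|F(u)|\big(|z|+|U(t)\phi|\big)\\
&\les R^{1-s/6}+1+TR^{1-1/p+3\eps}+TR^{1-s/6+2\eps}.
\end{align*}
Here we used \eqref{poly} and \eqref{adm2} in the ball, and \eqref{extF} and \eqref{adm1} outside. Now $T=R^{s/8}$, and $\frac s8<\min(\frac1p,\frac s6)$ because $s\le2$ and $p<4$. For small $\eps$ the right side is thus $o(R)$, as claimed.

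\textbf{Step 4. Conclusion.} By continuity, \eqref{boot} holds for all $T'<\min(T,T_+)$, and hence so does \eqref{poly}. Suppose that $T_+\le T$. For $T_+-1\le t_0\le t<T_+$ with $t_0\ge0$, Lemma \ref{LEM:disp} and H\"older's inequality give
\[
\sup_{[t_0,t]}\|u\|_p\le\sup_{|\tau|\le1}\|U(\tau)u(t_0)\|_p+C(T_+-t_0)^\gamma R^{C_0(p-2)}\sup_{[t_0,t]}\|u\|_p.
\]
Taking $t_0$ close to $T_+$ shows that $u$ is bounded in $L^p$, which contradicts Lemma \ref{LEM:lwp}\,(ii). Thus $T_+>R^{s/8}$ and $\|v\|_2^2\le R$ on $[0,R^{s/8}]$ for all large dyadic $R$. This proves global existence and \eqref{growth}.
\end{proof}

\subsection{The focusing case on the line}

Let $d=1$, $\alpha>0$ and $\frac4s<p<2+\frac8{4-s}$. Put $\beta=\frac{p+2}{6-p}$. Then $\beta\ge\frac p2>\frac2s$, and the upper bound on $p$ is equivalent to $\beta(1-\frac s2)<3-\frac s2$. We can therefore fix $\gamma\in(\frac1\beta,\frac s2)$ with $\beta(1-\gamma)<3-\gamma$. For large $R$, set
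\begin{equation}\label{param}
m=R^{1-\gamma},\qquad B=R^2m,\qquad L=R^{2/s},\qquad\text{so that}\quad m^\beta=o(B),\quad L^{1/\beta}\le R.
\end{equation}
Let $\tau$ be the first time $t\ge0$ at which $\|u(t)\|_p^p\ge B$, with $\tau=\infty$ if there is none. If $T_+<\infty$, then $\tau<T_+$. It thus suffices to prove that, for each fixed $T$,
\begin{equation}\label{goal}
\mu(\tau\le T)\to0\qquad\text{as }R\to\infty.
\end{equation}

For integers $|j|\le L$, let $\omega_j(x)=\exp(-\jb{x/R-j})$. For $0<\eps\le1$, let $u_\eps$ denote the standard mollification of $u$ at scale $\eps$. Define local masses and fluxes by
\[
M_j(u)=\int\omega_j|u|^2\,dx,\qquad J_j^\eps(u)=2\int\omega_j'\,\Im(\bar u_\eps u_\eps')\,dx.
\]
Let $\M(u)$ and $\mathcal J^\eps(u)$ be the $\ell^\beta$ norms of these two finite sequences. Note that $\M^{1/2}$ is a continuous norm on $L^p$.

\begin{lemma}[\textbf{Local masses and fluxes}]\label{LEM:flux}\mbox{}\\
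Uniformly in $R$ and $\eps$, we have $\E\M+\E\mathcal J^\eps\les m$. Moreover, for $y\in L^p$ and $h\in\H^1$,
\begin{equation}\label{flux}
\mathcal J^\eps(y+h)\les\mathcal J^\eps(y)+\M(y)+\M(y+h)+R^{-2}\|h\|_{\H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\omega_j'|+|\omega_j''|\les\omega_j/R$ and $M_j(u_\eps)\les M_j(u)$. Write
\[
J_j^\eps(y+h)-J_j^\eps(y)=2\int\omega_j'\,\Im\big(\overline{(y+h)_\eps}\,h_\eps'+\bar h_\eps y_\eps'\big)\,dx
\]
and integrate by parts in the last term. This gives
\begin{equation}\label{dJ}
|J_j^\eps(y+h)-J_j^\eps(y)|\les R^{-1}\big(M_j(y)+M_j(y+h)\big)^{1/2}\big(M_j(h)+M_j(h')\big)^{1/2}.
\end{equation}
Since $\sum_j\omega_j\les1$, we obtain \eqref{flux}.

Lemma \ref{LEM:green} gives $\E|u(x)|^2\les\jb x^{-\gamma}$. Hence $\|M_j\|_{L^\beta(\mu)}\les\int\omega_j\jb x^{-\gamma}\les m\jb j^{-\gamma}$. As $\beta\gamma>1$, we get $\E\M\les m$.

The quadratic form $J_j^\eps$ is odd under complex conjugation, so it has mean zero. By \eqref{dJ}, its gradient in the Cameron--Martin space $\H^1$ has norm $O(R^{-1}M_j^{1/2})$. The Gaussian Poincar\'e inequality and the equivalence of moments of Gaussian polynomials give $\|J_j^\eps\|_{L^\beta(\mu)}\les R^{-1}m^{1/2}$. So $\E\mathcal J^\eps\les L^{1/\beta}R^{-1}m^{1/2}\le m$.
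\end{proof}

\begin{proof}[Proof of \eqref{goal}]
\textbf{Step 1. Distance to typical samples.} By Lemma \ref{LEM:flux} and Corollary \ref{COR:gauss}, there is a constant $C$ with the following property. For all $R$ and $\eps$, there is a set $\mathcal G_\eps\subset\X$, compact in $L^p$ and of measure at least $\frac12$, on which
\[
\sup_{|t|\le1}\|U(t)y\|_p\le C,\qquad\M(y)+\mathcal J^\eps(y)\le Cm.
\]
Let $D_\eps(u)=\inf\{\|h\|_{\H^1}:u-h\in\mathcal G_\eps\}$. The infimum is attained when it is finite. Borell's isoperimetric inequality \cite{Bor} gives $\mu(D_\eps>a)\le e^{-a^2/2}$, and so $\E e^{D_\eps^2/4}\le2$. Since $\mu\le\nu$ and $\|u(t)\|_p^p\le B$ for $t<\tau$, \eqref{subinv} yields
\begin{equation}\label{entropy}
\E\big[\ind_{\{t<\tau\}}e^{D_\eps(u(t))^2/4}\big]\le2e^{\alpha B/p},\qquad t\ge0.
\end{equation}
By Jensen's inequality, $\E[\ind_{\{t<\tau\}}D_\eps(u(t))^2]\les B$.

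\textbf{Step 2. Propagation of the local masses.} Mollifying the equation gives
\[
\frac d{dt}M_j(u_\eps)=J_j^\eps(u)+2\Im\int\omega_j\,\big(|x|^su+F(u)\big)_\eps\,\bar u_\eps\,dx.
\]
Since $u\in C_tL^p$ and $\omega_j$ decays exponentially, the last term tends to $0$ as $\eps\to0$, boundedly on compact time intervals. Hence
\[
\M(u(t))\le\M(u_0)+\liminf_{\eps\to0}\int_0^t\mathcal J^\eps(u)\,dt',
\]
where $\eps$ runs through a fixed sequence. By \eqref{flux}, $\mathcal J^\eps(u)\les m+\M(u)+R^{-2}D_\eps(u)^2$. Gronwall's inequality, Fatou's lemma and Step 1 now give
\begin{equation}\label{Mbound}
\E\sup_{0\le t\le\min(\tau,T)}\M(u(t))\les_Tm+R^{-2}B=2m.
\end{equation}

\textbf{Step 3. Reaching the level $B$ requires a large local mass.} Let $t_k=kB^{-2/(1-\theta)}$ and $C_1=4(1+\alpha/p)$. By \eqref{entropy} and a union bound, the following holds with probability tending to $1$: we have $\tau>0$, and $D_1(u(t_k))^2\le C_1B$ for all $t_k<\min(\tau,T)$.

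Assume that this holds and that $\tau\le T$. Choose $k$ with $t_k<\tau\le t_{k+1}$, and write $u(t_k)=y+h$ with $y\in\mathcal G_1$ and $\|h\|_{\H^1}^2\le C_1B$. By the Gagliardo--Nirenberg inequality,
\[
\|U(t)h-h\|_p\les\|U(t)h-h\|_2^{1-\theta}\|h\|_{\H^1}^\theta\les|t|^{(1-\theta)/2}\|h\|_{\H^1}.
\]
By Lemma \ref{LEM:disp}, the Duhamel integral over $[t_k,\tau]$ is $O((\tau-t_k)^{1-\theta}B)=O(1)$ in $L^p$. It follows that $B^{1/p}=\|u(\tau)\|_p\le\|h\|_p+O(1)$. So $\|h\|_p^p\ge B/2$ for large $R$.

On the other hand, apply the Gagliardo--Nirenberg and Young inequalities on each interval $I_j=[jR,(j+1)R]$. With constants independent of $R\ge1$, we get
\[
\|h\|_p^p\le C\sum_{j\in\mathbb Z}\|h\|_{H^1(I_j)}^{\frac{p-2}2}\|h\|_{L^2(I_j)}^{\frac{p+2}2}\le\frac{\|h\|_{\H^1}^2}{4C_1}+C'\sum_{j\in\mathbb Z}\|h\|_{L^2(I_j)}^{2\beta}.
\]
In the last sum, the terms with $|j|\le L$ contribute $O(\M(h)^\beta)$. The others contribute at most
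\[
\|h\|_{L^2(|x|\ge L)}^{2\beta}\le(C_1BL^{-s})^\beta=(C_1m)^\beta.
\]
Since $\M(h)\les\M(u(t_k))+m$, we conclude that $B\les\M(u(t_k))^\beta+m^\beta$. By \eqref{param}, this forces $\M(u(t_k))\gtrsim B^{1/\beta}$. By \eqref{Mbound}, this has probability $O(mB^{-1/\beta})=o(1)$.

This proves \eqref{goal} and completes the proof of Theorem \ref{THM:main}.
\end{proof}

\section{Superharmonic potential}\label{SEC:super}

We work under the assumptions of Theorem \ref{THM:super}, which imply \eqref{range}. If $d\ge2$, choose $b$, then $\kappa>\frac{d-2}2$, and then $\vartheta\in(0,\frac12)$, such that
\[
\max\Big\{1,\frac{(d-2)(p-2)}2\Big\}<b<1+\frac2s,\qquad 2\kappa+b<d,\qquad\kappa(p-2)\le b(1-\vartheta).
\]
If $d=1$, take $b=\kappa=0$ and $\vartheta=\frac14$. Put
\[
w=\min(r,1)^{-b/2},\qquad\|u\|_\Y=\|\min(r,1)^\kappa u\|_\infty.
\]
These choices give
\begin{equation}\label{weights}
|u|^{p-2}\le\|u\|_\Y^{p-2}w^{2-2\vartheta},\qquad\|w^{-1}F(u)\|_2\les\|u\|_\Y^{p-2}\big(\|u\|_2+\|u\|_\Y\big).
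\end{equation}

\subsection{Weighted estimates}

\begin{lemma}[\textbf{Weighted supremum of the Gaussian field}]\label{LEM:sup}\mbox{}\\
We have $\E\|u\|_\Y^\ell<\infty$ for all $\ell<\infty$.
\end{lemma}

\begin{proof}
For $f\in\H^1$ and $0<r<r'$ we have $|f(r)-f(r')|^2\les r^{1-d}|r-r'|\,\|f\|_{\H^1}^2$. By duality, $\E|u(r)-u(r')|^2\les r^{1-d}|r-r'|$. We combine this with Lemma \ref{LEM:green} and Kolmogorov's criterion.

On $[j,j+1]$ with $j\ge1$, the variance of $u$ is $O(j^{-c})$ for some $c>0$, and that of its increments is $O(j^{-c/2}|r-r'|^{1/2})$. So the supremum of $|u|$ there is $O(j^{-c/4})$ in $L^\ell(\mu)$. If $d\ge2$, the supremum on $[2^{-j},2^{1-j}]$ is $O(2^{j((d-2)/2+\delta)})$ in $L^\ell(\mu)$ for every $\delta>0$, by rescaling. If $d=1$, we use unit intervals on the whole line. It remains to sum the $\ell$-th powers for large $\ell$.
\end{proof}

\begin{lemma}[\textbf{Kato smoothing}]\label{LEM:kato}\mbox{}\\
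Let $|I|\le1$, $t_0\in I$ and $h=U(t-t_0)h_0-i\int_{t_0}^tU(t-t')G(t')\,dt'$. Then
\[
\|h\|_{S(I)}:=\|h\|_{C(I;L^2)}+\|wh\|_{L^2(I;L^2)}\les\|h_0\|_2+\|w^{-1}G\|_{L^2(I;L^2)}.
\]
\end{lemma}

\begin{proof}
This is trivial for $d=1$, so let $d\ge2$. We will show that
\begin{equation}\label{cluster}
\|w\ind_{\{|\L-E|\le\Lambda\}}\|_{L^2\to L^2}^2\les\Lambda^{b/2},\qquad E\in\R,\quad\Lambda\ge1.
\end{equation}
Since $b<2$, a dyadic summation then bounds $w\jb{\L-E}^{-1/2}$, and hence $w(\L-E\pm i)^{-1}w$, uniformly in $E$. The lemma follows by Kato's argument \cite{Ka}. Indeed, after multiplication by $e^{\mp t}$, Plancherel's theorem in time bounds the retarded and advanced Duhamel operators from $wL^2_{t,x}$ to $w^{-1}L^2_{t,x}$ on $I$. The other bounds follow by $TT^*$.

If $E\le4\Lambda$, then \eqref{cluster} follows from Hardy's inequality $\||x|^{-b/2}g\|_2\les\|g\|_2^{1-b/2}\|\nabla g\|_2^{b/2}$. So let $E=\ld^2>4\Lambda$, and put
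\[
r_0=\frac1{4\ld},\qquad\sigma(r)=\sum_{|\ld_n^2-E|\le\Lambda}e_n(r)^2.
\]
Let $g$ be a real normalized element of this spectral subspace. Set $f=r^{(d-1)/2}g$ and $\tilde f=r^{(d-1)/2}(\L-E)g$. In $L^2((r_0,\infty),dr)$ we have
\[
\|f\|\les1,\qquad\|f'\|+\|r^{s/2}f\|\les\ld,\qquad\|\tilde f\|\les\Lambda.
\]
The function $\mathcal E=(f')^2+(E-r^s)f^2$ is integrable at infinity and satisfies
\[
\mathcal E'=\frac{(d-1)(d-3)}{2r^2}ff'-2f'\tilde f-sr^{s-1}f^2.
\]
Integrating over $(1,\infty)$ gives $\mathcal E(1)\les\ld\Lambda+\ld^{2-2/s}$. On $[r_0,1]$ we have $\mathcal E\sim(f')^2+\ld^2f^2$, and so $|\mathcal E'|\les(1+\ld^{-1}r^{-2})\mathcal E+|f'\tilde f|$. By Gronwall's inequality, the bound on $\mathcal E(1)$ holds on all of $[r_0,1]$. Taking the supremum over $g$, we obtain
\[
\sigma(r)\les r^{1-d}\big(\Lambda/\ld+\ld^{-2/s}\big),\qquad r_0\le r\le1.
\]
For $r\le r_0$, \eqref{ode} gives $|\varphi'(r,\ld_n^2)|\le\ld_n\le2\ld$. Thus $|\varphi-1|\le\frac12$ there, and $\sigma(r)\le9\sigma(r_0)$. Since $1<b<1+\frac2s$ and $\ld^2>\Lambda$, we conclude that
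\[
\int_{|x|\le1}|x|^{-b}\sigma\,dx\les\ld^{b-1}\big(\Lambda/\ld+\ld^{-2/s}\big)\les\Lambda^{b/2}.
\]
As $w=1$ for $|x|\ge1$, this proves \eqref{cluster}.
\end{proof}

\subsection{Global existence and invariance}

\begin{proof}[Proof of Theorem \ref{THM:super}]
\textbf{Step 1. Stability.} By \eqref{lip}, \eqref{weights} and H\"older's inequality,
\begin{equation}\label{diff}
\|w^{-1}(F(u)-F(\tilde u))\|_{L^2(I;L^2)}\les\|a\|_{L^{1/\vartheta}(I)}\|u-\tilde u\|_{S(I)},\qquad a=(\|u\|_\Y+\|\tilde u\|_\Y)^{p-2}.
\end{equation}
Suppose that $u$ and $\tilde u$ belong to the class \eqref{class} and have the same initial datum. Suppose also that they solve \eqref{NLS} with additional forcing terms $G,\tilde G\in wL^2_{t,x}$. By \eqref{weights} and Lemma \ref{LEM:kato}, $\|u-\tilde u\|_S$ is finite. Split $[-T,T]$ into intervals on which $\|a\|_{L^{1/\vartheta}}$ is small. Lemma \ref{LEM:kato} and \eqref{diff} then give
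\begin{equation}\label{stab}
\|u-\tilde u\|_{S([-T,T])}\le C\big(T,\|a\|_{L^{1/\vartheta}(-T,T)}\big)\,\|w^{-1}(G-\tilde G)\|_{L^2([-T,T];L^2)}.
\end{equation}
In particular, solutions are unique in the class \eqref{class}.

\textbf{Step 2. Convergence of the regularized flows.} The solutions $u^n$ conserve the $L^2$ norm. By Lemma \ref{LEM:reg}, they preserve $\nu_{n,K}=\ind_{\{M\le K\}}\nu_n$. We have $\nu_-\le\nu_{n,K}\le\nu_+$, where
\[
\nu_-=\ind_{\{M\le K\}}\min(1,e^{\alpha P})\mu,\qquad\nu_+=\ind_{\{M\le K\}}\max(1,e^{\alpha P})\mu.
\]
The measure $\nu_-$ is equivalent to $\rho_K$. By assumption, the density of $\nu_+$ lies in $L^{1+\eps}(\mu)$ for some $\eps>0$. Lemma \ref{LEM:sup} therefore gives, for all finite $\ell$,
\[
\int\|u^n\|_{L^\ell([-T,T];\Y)}^\ell\,d\nu_-\le2T\int\|u\|_\Y^\ell\,d\nu_+<\infty.
\]
Similarly, by \eqref{weights} and dominated convergence,
\[
\int\|w^{-1}(F_n-F)(u^n)\|_{L^2([-T,T];L^2)}^2\,d\nu_-\le2T\int\|w^{-1}(F_n-F)(u)\|_2^2\,d\nu_+\longrightarrow0.
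\]
By \eqref{stab}, $(u^n)$ is Cauchy in $S([-T,T])$ in $\nu_-$-measure, for every $T$. Its limit $u$ belongs to the class \eqref{class} by Fatou's lemma, and solves \eqref{duh} by \eqref{diff}.

\textbf{Step 3. Invariance.} Let $f$ be bounded and continuous on $L^2$. By dominated convergence with respect to $\nu_+$, we can pass to the limit in
\[
\int f(u^n(t))\,d\nu_{n,K}=\int f\,d\nu_{n,K}.
\]
This shows that $u_0\mapsto u(t)$ preserves $\rho_K$. The group property follows from uniqueness, since the class \eqref{class} is invariant under time translations.
\end{proof}

\end{document}
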